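\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rd}{\partial}
\newcommand{\res}{\mathop{\mathrm{res}}}
\newcommand{\qbar}{\bar{q}}
\newcommand{\zbar}{\bar{z}}
\newcommand{\tbar}{\bar{t}}
\newcommand{\Bbar}{\bar{B}}
\newcommand{\Mtilde}{\tilde{M}}
\newcommand{\cV}{\mathcal{V}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{A Short Derivation of Flat Coordinates\\
for Takasaki's Reductions of Dispersionless Toda Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of Takasaki's theorem on
flat coordinates for a transcendental reduction of the dispersionless
Toda hierarchy. A tangent vector of the parameter space is represented
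by a rational function. Once the value of this function at the origin is
subtracted, one application of the residue theorem yields the whole
metric in a normal form. No inverse series or Jacobian matrix is
computed, and one sign in the published statement is corrected. The same
rational function gives the L\"owner equations and the consistency of
the Lax equations for both of Takasaki's Landau--Ginzburg potentials.
\end{abstract}

\section{Introduction}

Many finite-variable reductions of dispersionless integrable hierarchies
are encoded in a single function $\lambda(p)$, the Landau--Ginzburg
potential. A residue formula equips the parameter space of this function
with a metric \cite{Dubrovin,Krichever}, and flat coordinates of the
metric are the first step towards a Frobenius structure. For the
dispersionless Toda hierarchy \cite{TT}, Takasaki \cite{Takasaki}
studied two families of potentials, in which the $\kappa_i$ are nonzero
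constants.

\medskip
\noindent{\bf Case I:}
\begin{gather*}
  \lambda(p) = p^{-N}\prod_{i=1}^M (p-b_i)^{\kappa_i},\qquad
  N\neq 0,\qquad \Mtilde := \sum_{i=1}^M\kappa_i - N > 0.
\end{gather*}
{\bf Case II:}
\begin{gather*}
  \lambda(p) = \prod_{i=1}^M (p-b_i)^{\kappa_i}
  \exp\left(\sum_{k=1}^N c_kp^{-k}\right),\qquad
  N>0,\qquad \Mtilde := \sum_{i=1}^M\kappa_i > 0.
\end{gather*}

He proved that both families are consistent with the Lax equations and
satisfy the radial L\"owner equations. His paper culminates in a theorem
on Case~II \cite[Section~5.2, Theorem~7]{Takasaki}, which exhibits flat
coordinates $\log b_1,\ldots,\log b_M,\qbar_0,\ldots,\qbar_{N-1}$ and
all components of the metric in them. Our aim is a simpler proof of that
theorem. We obtain it in the form
\begin{gather}
  \Mtilde\, d\qbar_0^{\,2}
  - \sum_{i=1}^M\kappa_i\,(d\log b_i - d\qbar_0)^2
  + N\sum_{n=1}^{N-1} d\qbar_n\,d\qbar_{N-n},
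  \label{normal-form}
\end{gather}
whose three terms come from $p=\infty$, $p=b_i$ and $p=0$.

The proof in \cite{Takasaki} adapts the method of Dubrovin
\cite{Dubrovin} and Dubrovin and Zhang \cite{DZ}, and is close to the
work of Ferguson and Strachan \cite{FS} on waterbag models. It rests on
four lemmas. The first computes some entries of the metric in the
coordinates $b_i,c_k$. The second identifies the $\qbar_n$ with
coefficients of an inverse series. The third finds the triangular
dependence of the $\qbar_n$ on the $c_k$ and evaluates a surplus
coefficient $\qbar_N$. The fourth is a ``thermodynamic identity'' with a
remainder, whose order depends on that evaluation. Two further residue
calculations then give the remaining entries.

We know of no other proof written for this potential. Among arguments
for related potentials, the shortest that we know is the version of
Dubrovin's method given by Carlet, van de Leur and Shadrin
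\cite[Section~2.1]{CLS}, for rational $\lambda(p)$ and with $dp$ in
place of $d\log p$. It treats all entries at once, as we shall do. It
still passes through inverse series and Lagrange's formula for their
coefficients. If carried over to Case~II, it would also have to be
completed by eliminating $\qbar_N$ and by checking that the new
functions are coordinates. Flat metrics of this type also arise in the
much larger theories of Abelian integrals \cite{Fedorov,Krichever} and
double Hurwitz spaces \cite{Romano}, which we do not use.

Our proof works with the rational function
$v=-\rd\lambda/(p\lambda')$, where $\rd$ is a tangent vector of the
parameter space. It is shorter for three reasons. First, differentiating
the definition of $\qbar_n$ shows that $\rd\qbar_n$ is a Taylor
coefficient of $v$, so there is no series to invert. Second, counting
the zeros of $v$ shows that the proposed coordinates are independent, so
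their dependence on the $c_k$ is never needed. Third, the metric is
unchanged when $v$ is replaced by $v-v(0)$, and then $\qbar_N$ does not
occur at all.

The tools themselves are classical. The function $v$ is the variation of
$\log p$ at fixed $\lambda$, which is the quantity in the thermodynamic
identity \cite{Dubrovin,Krichever}. For derivatives along critical
values it is, up to sign, the prefactor in the L\"owner equations of
\cite[Section~3.3]{Takasaki}. Moving residues from the critical points
to the poles is common to \cite{CLS,Dubrovin,FS,Takasaki}.
Differentiating flat coordinates under the residue sign is also
standard; see \cite{AL} for a recent instance. What we contribute is the
shorter argument.

The plan of the paper is the following. Section~2 introduces $v$.
Section~3 proves the theorem on flat coordinates and its counterpart in
Case~I. Section~4, which is not needed for Section~3, derives from the
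same function Takasaki's theorems on the L\"owner and Lax equations.

\section{Landau--Ginzburg potentials}

\subsection{Parameter space and Lax functions}

The parameters are $b_1,\ldots,b_M$, distinct and nonzero, and in
Case~II also $c_1,\ldots,c_N$ with $c_N\neq0$. Their number is $K=M$ in
Case~I and $K=M+N$ in Case~II. We work locally in the parameter space
and fix branches of all powers and logarithms. A prime stands for
$\rd/\rd p$, and tangent vectors $\rd$ of the parameter space act at
fixed $p$.

Put $L=\log\lambda$. The Lax function at $p=\infty$ is
$z=\lambda^{1/\Mtilde}=p+O(1)$. The Lax function at $p=0$ is
\begin{gather*}
  \zbar=\lambda^{1/N}\quad\text{in Case I},\qquad
  \zbar=L^{1/N}\quad\text{in Case II}.
\end{gather*}
It has a simple pole, and we write $\zbar=e^{\phi}p^{-1}+O(1)$. Thus
$e^{N\phi}=\prod_i(-b_i)^{\kappa_i}$ in Case~I and $e^{N\phi}=c_N$ in
Case~II.

In Case~II we have
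\begin{gather}
  pL' = \sum_{i=1}^M\frac{\kappa_i\,p}{p-b_i}-\sum_{k=1}^N kc_kp^{-k},
  \qquad
  \rd L = -\sum_{i=1}^M\frac{\kappa_i\,\rd b_i}{p-b_i}
          +\sum_{k=1}^N(\rd c_k)p^{-k}.
  \label{dL}
\end{gather}
In Case~I the sums over $k$ are absent, and $pL'$ has the additional
term $-N$. Hence $pL'=Q/P$, where $P=\prod_i(p-b_i)$ in Case~I and
$P=p^N\prod_i(p-b_i)$ in Case~II. The polynomial
$Q=\Mtilde p^K+\cdots$ does not vanish at $0,b_1,\ldots,b_M$. Its roots
$\gamma_n$ are the critical points of $L$.

\subsection{Tangent vectors as rational functions}

To a tangent vector $\rd$ let us assign the rational function
\begin{gather*}
  v=-\frac{\rd L}{pL'}.
\end{gather*}
Since $\lambda$, $z$ and $\zbar$ are locally functions of $L$ alone, the
chain rule gives
\begin{gather}
  \rd f=-v\,pf'\qquad\text{for}\quad f=\lambda,\ z,\ \zbar.
  \label{transport}
\end{gather}

\begin{lemma}\label{lem:v}
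The map $\rd\mapsto v$ is a linear isomorphism from the tangent space
onto
\begin{gather*}
  \cV=\{R/Q : R \text{ is a polynomial of degree less than } K\}.
\end{gather*}
Moreover, $v(\infty)=0$, $v(b_i)=\rd\log b_i$ and $v(0)=\rd\phi$.
\end{lemma}

\begin{proof}
By \eqref{dL}, $P\,\rd L$ is a polynomial of degree less than $K$, and
it is zero only if $\rd=0$. So $v=-P\,\rd L/Q$ defines an injection
between two spaces of dimension $K$, and $v(\infty)=0$. The value
$v(b_i)$ is read off from the simple poles in \eqref{dL}, and $v(0)$
from the coefficient of $p^{-1}$ in \eqref{transport} for $f=\zbar$.
\end{proof}

\section{Flat coordinates}

The metric under consideration is
\begin{gather}
  (\rd_1,\rd_2)=\sum_n\res_{p=\gamma_n}
  \left[\frac{\rd_1L\cdot\rd_2L}{dL}(d\log p)^2\right],
  \qquad\text{so that}\qquad
  (\rd,\rd)=\sum_n\res_{p=\gamma_n}\big[v^2\,dL\big].
  \label{metric}
\end{gather}
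Here $dL=L'dp$. The sums run over the distinct roots of $Q$, which need
not be simple.

\subsection{Flat coordinates in Case II}

Following \cite{Takasaki}, let us put
\begin{gather*}
  \qbar_0=\phi,\qquad
  \qbar_n=\res_{p=0}\left[\frac{\zbar^{\,n}}{n}\,\frac{dp}{p}\right]
  \quad\text{for}\quad n\ge1.
\end{gather*}
The only residues at $p=0$ that we have to know are
\begin{gather}
  \res_{p=0}\big[\zbar^{\,k-1}d\zbar\big]=-\delta_{k0},
  \qquad k\in\mathbf{Z}.
  \label{orth}
\end{gather}
Indeed, this form is exact for $k\ne0$, and $\zbar$ has a simple pole.

\begin{lemma}\label{lem:taylor}
Near $p=0$ we have $v=\sum_{n\ge0}(\rd\qbar_n)\,\zbar^{\,-n}$.
\end{lemma}

\begin{proof}
Since $1/\zbar$ is a local coordinate at $p=0$, there is a Taylor
expansion $v=\sum_{n\ge0}v_n\zbar^{\,-n}$, with $v_0=v(0)=\rd\qbar_0$.
For $n\ge1$, \eqref{transport} and \eqref{orth} give
\[
  \rd\qbar_n
  =\res_{p=0}\left[\zbar^{\,n-1}\,\rd\zbar\,\frac{dp}{p}\right]
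  =-\res_{p=0}\big[v\,\zbar^{\,n-1}d\zbar\big]=v_n. \qedhere
\]
\end{proof}

\begin{theorem}[Takasaki]\label{thm:flat}
In Case~II, $\log b_1,\ldots,\log b_M,\qbar_0,\ldots,\qbar_{N-1}$ are
local coordinates, and in them the metric \eqref{metric} is the constant
nondegenerate form \eqref{normal-form}. Thus they are flat coordinates,
and for $1\le i,j\le M$ and $0\le m,n\le N-1$,
\begin{gather}
  \left(\frac{\rd}{\rd b_i},\frac{\rd}{\rd b_j}\right)
    =-\delta_{ij}\frac{\kappa_i}{b_i^2},\qquad
  \left(\frac{\rd}{\rd\qbar_m},\frac{\rd}{\rd\qbar_n}\right)
    =N\delta_{m+n,N},\qquad
  \left(\frac{\rd}{\rd b_i},\frac{\rd}{\rd\qbar_n}\right)
    =\delta_{n0}\frac{\kappa_i}{b_i}.
  \label{entries}
\end{gather}
\end{theorem}

\begin{proof}
Suppose that $\rd$ annihilates these $K$ functions. By the two lemmas,
$v$ vanishes at every $b_i$ and to order at least $N$ at $0$. Its
numerator has degree less than $M+N$, so $v=0$ and $\rd=0$. The
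functions are therefore local coordinates.

Now let $\rd$ be arbitrary. The forms $dL$ and $v\,dL=-\rd L\,dp/p$ are
regular at each $\gamma_n$. Hence the rational form
\begin{gather*}
  \omega=\big(v-v(0)\big)^2dL
\end{gather*}
has the same residues there as $v^2dL$. Its other poles lie among
$\infty$, the $b_i$ and $0$. At $\infty$ and $b_i$ the form $dL$ has
simple poles with residues $-\Mtilde$ and $\kappa_i$, and near $0$ it
equals $N\zbar^{\,N-1}d\zbar$. The two lemmas and \eqref{orth} thus give
\begin{gather*}
  \res_{p=\infty}\omega=-\Mtilde(\rd\qbar_0)^2,\qquad
  \res_{p=b_i}\omega=\kappa_i(\rd\log b_i-\rd\qbar_0)^2,\qquad
  \res_{p=0}\omega=-N\sum_{n=1}^{N-1}\rd\qbar_n\,\rd\qbar_{N-n}.
\end{gather*}
By the residue theorem, $(\rd,\rd)$ is minus the sum of these residues,
which is \eqref{normal-form}. This form is nondegenerate because
$\Mtilde$, $\kappa_i$ and $N$ are nonzero. Expanding the squares and
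using $\Mtilde=\sum_i\kappa_i$, we get \eqref{entries}.
\end{proof}

\begin{remark}
The last entry of \eqref{entries} is printed with a minus sign in
\cite[Theorem~7]{Takasaki}. For $\qbar_0=\phi$ the plus sign is the
correct one. It agrees with the value
$(\rd/\rd b_i,\rd/\rd c_N)=\kappa_i/(Nb_ic_N)$ in
\cite[Lemma~3]{Takasaki}, since $c_N=e^{N\qbar_0}$. As a direct check,
take $\lambda=(p-b)e^{c/p}$, for which $\rd/\rd\qbar_0=c\,\rd/\rd c$.
Then
\begin{gather*}
  \left(\frac{\rd}{\rd b},\frac{\rd}{\rd\qbar_0}\right)
  =\sum_n\res_{p=\gamma_n}\frac{-c\,dp}{p\,(p^2-cp+bc)}=\frac1b.
\end{gather*}
The printed formulas all hold literally if one takes $-\phi$ as the
coordinate $\qbar_0$. Flatness is not affected.
\end{remark}

\begin{remark}
The function $v-v(0)$ is the variation of $\log(e^{-\phi}p)$ at fixed
$\lambda$. In the variable $e^{-\phi}p$ the polar part of $L$ is monic,
like the polynomial part of the potentials in \cite{FS}. The subtraction
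thus uses the familiar freedom to shift $\log p$ by a function of the
parameters. It shows that the extra step involving $\qbar_N$, by which
the proof in \cite{Takasaki} differs from that in \cite{FS}, is caused
only by the normalization of $p$.
\end{remark}

\subsection{Flat coordinates in Case I}

The same form $\omega$ works in Case~I, and Lemma~\ref{lem:taylor} is
not needed. Here $dL$ has only a simple pole at $p=0$, so $\omega$ is
regular there. The residues at $\infty$ and $b_i$ are as before. Since
$N\,d\phi=\sum_i\kappa_i\,d\log b_i$, the metric is
\begin{gather*}
  \Mtilde\,d\phi^2-\sum_{i=1}^M\kappa_i(d\log b_i-d\phi)^2
  =\frac1N\left(\sum_{i=1}^M\kappa_i\,d\log b_i\right)^2
   -\sum_{i=1}^M\kappa_i(d\log b_i)^2.
\end{gather*}
Its matrix in the coordinates $\log b_i$ is constant, with determinant
$-(\Mtilde/N)\prod_i(-\kappa_i)\ne0$. This recovers the formula stated
in \cite[Section~5.1]{Takasaki}, which is due to Chang \cite{Chang} for
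$N=-1$.

\section{L\"owner and Lax equations}

Both results of this section hold in Cases~I and~II, and both follow
from Lemma~\ref{lem:v}. They are Theorems~4 and~1 of \cite{Takasaki}.
The ideas are the original ones, expressed in terms of $v$.

\subsection{L\"owner equations}

Let us assume here, as in \cite{Takasaki}, that $Q$ has $K$ distinct
roots, and put
\begin{gather*}
  \lambda_n=\lambda(\gamma_n),\qquad
  \alpha_n=\frac{1}{\gamma_n\lambda''(\gamma_n)},\qquad n=1,\ldots,K.
\end{gather*}

\begin{theorem}[Takasaki]
The critical values $\lambda_1,\ldots,\lambda_K$ are local coordinates,
and
\begin{gather*}
  \frac{\rd\lambda(p)}{\rd\lambda_n}
  =\frac{\alpha_np}{p-\gamma_n}\,\lambda'(p).
\end{gather*}
\end{theorem}

\begin{proof}
Since $\lambda'(\gamma_n)=0$, we have
$\rd\lambda_n=(\rd\lambda)(\gamma_n)$. The partial fraction expansion of
$v=-\rd\lambda/(p\lambda')\in\cV$ is therefore
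\begin{gather*}
  v=-\sum_{n=1}^K\frac{\alpha_n\,\rd\lambda_n}{p-\gamma_n}.
\end{gather*}
If all $\rd\lambda_n$ vanish, then $v=0$ and $\rd=0$, so the $\lambda_n$
are local coordinates. Now take $\rd=\rd/\rd\lambda_n$ in
\eqref{transport}.
\end{proof}

\subsection{Lax equations}

Let the parameters depend on $s$ and on times $t_n,\tbar_n$, $n\ge1$.
Let $B_n$ be the polynomial part of $z^n$ at $p=\infty$, and $\Bbar_n$
the polar part of $\zbar^{\,n}$ at $p=0$. The reduced Lax equations are
\begin{gather}
  \frac{\rd\lambda}{\rd t}
  =p\left(B'\,\frac{\rd\lambda}{\rd s}
          -\frac{\rd B}{\rd s}\,\lambda'\right),
  \qquad (t,B)=(t_n,B_n)\ \text{ or }\ (\tbar_n,\Bbar_n).
  \label{Lax}
\end{gather}

\begin{theorem}[Takasaki]
Each equation \eqref{Lax} is equivalent to a first order evolutionary
system, which expresses the $t$-derivatives of the parameters as
functions of the parameters and their first $s$-derivatives.
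\end{theorem}

\begin{proof}
Let $v^{(s)},v^{(t)}\in\cV$ represent the $s$- and $t$-derivatives of
the parameters, and put $D=\rd/\rd s+v^{(s)}p\,\rd/\rd p$. Division by
$-p\lambda'$ turns \eqref{Lax} into $v^{(t)}=DB$.

We claim that $DB\in\cV$. The product $Q\cdot DB$ is a Laurent
polynomial, so we need only show that $DB$ is regular at $0$ and
vanishes at $\infty$. The operator $D$ preserves each of these two
properties, and $Dz=D\zbar=0$ by \eqref{transport}. The claim follows
because $B_n$ and $\Bbar_n-\zbar^{\,n}$ are regular at $0$, while
$B_n-z^n$ and $\Bbar_n$ vanish at $\infty$.

By Lemma~\ref{lem:v}, $DB$ represents a unique tangent vector $X$. It
depends only on the parameters and, linearly, on their first
$s$-derivatives. The equation $v^{(t)}=DB$ says exactly that the
$t$-derivative of the parameters is $X$.
\end{proof}

\section{Conclusion}

We have recovered three theorems of \cite{Takasaki} from one rational
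function $v$ attached to a tangent vector:
\begin{itemize}\itemsep=0pt
\item Its values at the $b_i$ and its first Taylor coefficients at $0$
are the derivatives of the flat coordinates. The residue theorem for
$(v-v(0))^2dL$ then gives the metric.
\item Its partial fraction expansion is the system of L\"owner
equations.
\item The Lax equations are consistent because the function that they
prescribe for $v$ lies in $\cV$.
\end{itemize}
The question raised in \cite{Takasaki} of a dual Frobenius structure in
Case~II is not touched by this argument. The natural candidate for its
metric has $v^2d\lambda$ in place of $v^2dL$, and this form is no longer
rational.

\begin{thebibliography}{99}\itemsep=0pt

\bibitem{AL}
Arsie A., Lorenzoni P., Superpotentials for F-manifolds and bi-flat
F-structures on the orbit spaces of reflection groups, arXiv:2611.29736.

\bibitem{CLS}
Carlet G., van de Leur J., Shadrin S., Hirota equations and reduced
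multi-component KP integrability of total descendant potential,
arXiv:2612.47417.

\bibitem{Chang}
Chang J.-H., Remarks on the waterbag model of dispersionless Toda
hierarchy, arXiv:0709.3859.

\bibitem{Dubrovin}
Dubrovin B., Geometry of 2D topological field theories, in Integrable
Systems and Quantum Groups, \textit{Lecture Notes in Math.}, Vol.~1620,
Springer, Berlin, 1996, 120--348, hep-th/9407018.

\bibitem{DZ}
Dubrovin B., Zhang Y., Extended affine Weyl groups and Frobenius
manifolds, \textit{Compositio Math.} \textbf{111} (1998), 167--219.

\bibitem{Fedorov}
Fedorov R.M., Frobenius manifold structures on the spaces of abelian
integrals, math/0701581.

\bibitem{FS}
Ferguson J.T., Strachan I.A.B., Logarithmic deformations of the rational
superpotential/Landau--Ginzburg construction of solutions of the WDVV
equations, math-ph/0605078.

\bibitem{Krichever}
Krichever I.M., The $\tau$-function of the universal Whitham hierarchy,
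matrix models and topological field theories, \textit{Comm. Pure Appl.
Math.} \textbf{47} (1994), 437--475, hep-th/9205110.

\bibitem{Romano}
Romano S., Frobenius structures on double Hurwitz spaces,
arXiv:1210.2312.

\bibitem{Takasaki}
Takasaki K., Old and new reductions of dispersionless Toda hierarchy,
\textit{SIGMA} \textbf{8} (2012), 102, 22~pages, arXiv:1206.1151.

\bibitem{TT}
Takasaki K., Takebe T., Integrable hierarchies and dispersionless limit,
\textit{Rev. Math. Phys.} \textbf{7} (1995), 743--808.

\end{thebibliography}

\end{document}
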